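# Symmetry and exact decay for mixed integro-differential equations with continuous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $(-\Delta_x)^\alpha u-\Delta_yu+u=f(u)$ in $\mathbb R^N\times\mathbb R^M$ that vanish at infinity. Felmer and Wang proved radial symmetry in $x$ and in $y$ for locally Lipschitz $f$ satisfying a flatness condition at $0$. We remove both assumptions: in $y$ for every $\alpha$, and in $x$ for $\alpha\ge1/2$. For $\alpha<1/2$, a one-sided Hölder condition suffices in $x$. We also obtain matching upper and lower bounds and exact asymptotics in all dimensions, under a sharp Dini condition.

## 1. Introduction

Let $N,M\ge1$, $0<\alpha<1$ and $z=(x,y)\in\mathbb R^N\times\mathbb R^M$. Let $L=(-\Delta_x)^\alpha$ have symbol $|\xi|^{2\alpha}$; other normalizations amount to rescaling $x$. We consider classical solutions of

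$$Lu-\Delta_yu+u=f(u),\qquad u>0,\qquad \lim_{|z|\to\infty}u(z)=0. \tag{1}$$

The proofs use only the integral form (8) of this equation, so they also cover its continuous solutions. Throughout we put $f(0)=0$ and assume

$$f\in C(0,\infty),\qquad -\infty<A_-:=\liminf_{s\to0^+}\frac{f(s)}s\le A_+:=\limsup_{s\to0^+}\frac{f(s)}s<1. \tag{H}$$

Write $\langle y\rangle=1+|y|$, let $p_t(x)$ be the kernel of $e^{-tL}$, and set

$$U(y)=\int_{\mathbb R^N}u(x,y)\,dx,\qquad 
\Gamma_\kappa(x,y)=\frac{\langle y\rangle^{(3-M)/2}\,e^{-\kappa|y|}}{\big(|x|+\langle y\rangle^{1/(2\alpha)}\big)^{N+2\alpha}},\qquad \Gamma=\Gamma_1 .$$

The notation $F\asymp G$ means that $F/G$ lies between two positive constants.

### Previous results

The best general results I know of are those of Felmer and Wang [FW, Theorems 1.1–1.3].

1. Under (H), for every small $\varepsilon>0$,
$$c_\varepsilon\, e^{-(\sqrt{1-A_-}+\varepsilon)|y|}\le \langle x\rangle^{N+2\alpha}u\le C_\varepsilon\, e^{-(\sqrt{1-A_+}-\varepsilon)|y|}.$$
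2. If $M\ge5$, $f\ge0$, and $f(s)=O(s^p)$ at $0$ with $p>1$, then $c\langle y\rangle^{-1/2}\Gamma\le u\le C\Gamma$.
3. Up to translation, $u$ is radial and strictly decreasing in $x$ and in $y$, provided $f$ is locally Lipschitz and, for some $\gamma>\frac{2\alpha N}{(N+M)(N+2\alpha)}$,
$$f(s')-f(s)\le C(s')^\gamma(s'-s)\quad\text{for small }0<s<s'. \tag{F}$$

For $N=M=1$ and power nonlinearities, symmetry and decay of solitary waves are studied in [EPB] ($\alpha=1/2$) and [GHS].

### New results

**Theorem 1 (symmetry).** Assume (H) and let $u$ solve (1).

(a) After a translation in $y$, $u(x,\cdot)$ is radial and strictly decreasing for every $x$.

(b) Suppose that either $\alpha\ge1/2$, or $\alpha<1/2$ and for some $\theta\in(1-2\alpha,1]$
$$f(s')-f(s)\le C(s'-s)^\theta\qquad(0<s<s'\le\max u). \tag{2}$$
Then, after a translation in $x$, $u(\cdot,y)$ is radial and strictly decreasing for every $y$.

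The hypotheses of result 3 imply (2) with $\theta=1$, so Theorem 1 extends that result for every $\alpha$. I do not know whether (2) can be dropped when $\alpha<1/2$.

Theorem 1(a) is false without the nonlocal term, that is, for $N=0$. Take a smooth radial function that equals $1$ on a ball, decreases strictly outside it, and equals $e^{-|y|}$ for large $|y|$. Add a smooth off-centre bump supported in the ball, radial and strictly decreasing on its support. The sum $v$ is not radial, yet $-\Delta v+v=f(v)$ with $f$ satisfying (H).

A *modulus* is a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is *Dini* if $\int_0^1\omega(s)\,ds/s<\infty$.

**Theorem 2 (decay).** Assume (H) and let $u$ solve (1).

(a) Let $\kappa>0$ and let $\omega$ be a Dini modulus. If $f(s)\le(1-\kappa^2+\omega(s))s$ for small $s$, then $u\le C\Gamma_\kappa$. If $f(s)\ge(1-\kappa^2-\omega(s))s$ for small $s$, then $u\ge c\Gamma_\kappa$.

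(b) Suppose $|f(s)|\le s\omega(s)$ for small $s$, with $\omega$ Dini. Centre $u$ as in Theorem 1(a). Then $u\asymp\Gamma$. As $|y|\to\infty$, uniformly in $x\in\mathbb R^N$,
$$u(x,y)=(\ell+o(1))\,|y|^{\frac{1-M}2}e^{-|y|}\,p_{|y|/2}(x),\qquad \ell=\tfrac12(2\pi)^{\frac{1-M}2}\int e^{y_1}f(u)\,dz\in(0,\infty).$$
As $|x|\to\infty$, uniformly in $y$,
$$|x|^{N+2\alpha}u(x,y)\to c_{N,\alpha}\,(1-\Delta)^{-1}U(y)>0,\qquad c_{N,\alpha}=\lim_{|x|\to\infty}|x|^{N+2\alpha}p_1(x).$$

(c) If $f(s)=s\omega(s)$ near $0$, or $f(s)=-s\omega(s)$ near $0$, for a modulus $\omega$ that is not Dini, then $u\asymp\Gamma$ fails.

Part (a) contains result 1. Part (b) closes the gap $\langle y\rangle^{1/2}$ in result 2, removes the restrictions $M\ge5$ and $f\ge0$, and gives the leading term along every path to infinity. It also shows that the bound $Ce^{-|y|}\langle x\rangle^{-1-2\alpha}$ stated in the arXiv version of [GHS, Theorem 1.1], written in our variables, needs an extra factor $\langle y\rangle$.

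### Method and credit

Instead of moving planes, we use a monotonicity identity for chords of superlevel sets. It is an infinitesimal form of Brock's continuous Steiner symmetrization [Br], which was applied to nonlocal energies in [CHVY, DV]. Steps 2 and 3 of Section 6 are a version of Brock's local symmetry. Local symmetry allows plateaus, as the example above shows. We exclude them by proving that a plateau would give a solution of the purely fractional equation with nonpositive energy, and that no such solution exists. For the decay we use barriers, as in [FW], but build them from a convolution inequality.

## 2. The kernel

Let $h_t(y)=(4\pi t)^{-M/2}e^{-|y|^2/4t}$ and
$$H_t=p_t\otimes h_t,\qquad K=\int_0^\infty e^{-t}H_t\,dt.$$
A superscript on $p_t$ or $h_t$ indicates the dimension, with $h_t^{(0)}=1$.

We use three standard facts [BG]:

- $p_t(x)=t^{-N/2\alpha}p_1(t^{-1/2\alpha}x)$;
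- the limit $c_{N,\alpha}$ exists and is positive;
- $p_t^{(N)}$ is a mixture of the Gaussians $h_s^{(N)}$, with mixing measure independent of $N$.

They give
$$p_t(x)\asymp t\,(t^{1/2\alpha}+|x|)^{-N-2\alpha},\qquad \partial_rp_t^{(N)}(r)=-2\pi r\,p_t^{(N+2)}(r), \tag{3}$$
and hence
$$|\nabla\log p_t(x)|\le C(t^{1/2\alpha}+|x|)^{-1},\qquad |t\,\partial_t\log p_t(x)|\le C. \tag{4}$$
Put $j(x)=e^{-|x|^2}$. Comparing radial derivatives by (3), we find $c_0>0$ such that
$$p_t-c_0tj\ \text{ is nonnegative and radially nonincreasing for }0<t\le1. \tag{5}$$

If $\phi$ is bounded and $v=K*\phi$, then $v=e^{-t}H_t*v+\int_0^te^{-s}H_s*\phi\,ds$. Therefore
$$t^{-1}(H_t*v-v)\to v-\phi\qquad(t\to0). \tag{6}$$
This holds at continuity points of $\phi$, uniformly if $\phi\in C_0$, and in $L^1$ or $L^2$ if $\phi$ belongs to that space. The same is true for $p_t$ or $h_t$ alone, with the corresponding resolvent. In particular,
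$$v(z_0)\le\phi(z_0)\quad\text{if $v$ attains its maximum at a continuity point $z_0$ of $\phi$.} \tag{7}$$

Every classical solution of (1) satisfies
$$u=K*f(u). \tag{8}$$
Indeed, for $\phi\in C_c^\infty$, evaluating the equation for $u-K*\phi$ at its extrema gives $\|u-K*\phi\|_\infty\le\|f(u)-\phi\|_\infty$. Now let $\phi\to f(u)$ uniformly.

**Lemma 3.**

(a) As $|y|\to\infty$, uniformly in $x$,
$$K(x,y)=(1+o(1))\,\tfrac12(2\pi|y|)^{\frac{1-M}2}e^{-|y|}p_{|y|/2}(x).$$

(b) If $0\le\chi\in C_c$ and $\chi\not\equiv0$, then $K*\chi\asymp\Gamma$.

(c) If $\eta\ge0$ is nonincreasing on $[1,\infty)$, then $K*\big(\eta(2+|y|)\Gamma\big)\le C\|\eta\|_{L^1(1,\infty)}\Gamma$, with $C$ independent of $\eta$.

*Proof.* With $r=|y|$ and $t=rs/2$,
$$K=\frac r2(2\pi r)^{-M/2}e^{-r}p_{r/2}(x)\int_0^\infty s^{-M/2}\frac{p_{rs/2}(x)}{p_{r/2}(x)}\,e^{-r(s-1)^2/2s}\,ds .$$
By (4), the factor before the exponential in the integrand lies between $\min(s,1/s)^C$ and $\max(s,1/s)^C$. By Laplace's method the integral is $(1+o(1))\sqrt{2\pi/r}$, uniformly in $x$. This proves (a).

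The same asymptotics hold if $s$ is restricted to any range containing a fixed neighbourhood of $1$. Since $\Gamma\asymp\langle y\rangle^{(1-M)/2}e^{-|y|}p_{\langle y\rangle}(x)$, we obtain
$$c\,\Gamma\le\int_1^{2+|y|}e^{-t}H_t\,dt\le\int_1^\infty e^{-t}H_t\,dt\le C\,\Gamma \tag{9}$$
for large $|y|$. For bounded $y$, (9) follows directly from (3).

For bounded $z'$ we have $\Gamma(z-z')\asymp\Gamma(z)$. So (9) gives the lower bound in (b), and (a) gives the upper bound for large $|y|$. For bounded $y$, use that $K*\chi$ is bounded and that $p_t(x-x')\le Ct|x|^{-N-2\alpha}$ for bounded $x'$ and large $|x|$.

Finally, (9) gives $\eta(2+|y|)\Gamma\le C\int_1^\infty\eta(t)e^{-t}H_t\,dt$. By the semigroup property, the convolution of $K$ with this integral is
$$\int_1^\infty\eta(t)\int_t^\infty e^{-s}H_s\,ds\,dt\le C\|\eta\|_{L^1}\Gamma .\qquad\square$$

By (a) and (4), uniformly in $x$ and for bounded $z'=(x',y')$,
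$$K(z-z')/K(z)=e^{y'\cdot y/|y|}+o(1)\qquad(|y|\to\infty). \tag{10}$$

## 3. Proof of Theorem 2

**Part (a).** The function $u(\kappa^{-1/\alpha}x,\kappa^{-1}y)$ solves (1) with nonlinearity $s+\kappa^{-2}(f(s)-s)$, which again satisfies (H). So we may take $\kappa=1$. Let $w_0=K*\chi$ be as in Lemma 3(b).

First suppose $f\le0$ near $0$. Choose a ball outside which $f(u)\le0$, and $C$ such that $u\le Cw_0$ on that ball. By (7), $u-Cw_0$ has no positive maximum, so $u\le Cw_0$. This proves the upper bound when $\omega=0$. Applying it with $1-\kappa^2\in(A_+,1)$, we get, under (H) alone,
$$u+|f(u)|\le C_1\langle x\rangle^{-N-2\alpha}e^{-\delta|y|}\quad\text{for some }\delta>0. \tag{11}$$

For a general Dini modulus and $0<\varepsilon<1$, put
$$\eta_\varepsilon(t)=\min\{\varepsilon,\omega(C_1e^{-\delta(t-2)})\},\qquad V=\eta_\varepsilon(2+|y|),\qquad T\phi=K*(V\phi).$$
The Dini condition gives $\|\eta_\varepsilon\|_{L^1}\to0$ as $\varepsilon\to0$. By Lemma 3, $Tw_0\le w_0/3$ for small $\varepsilon$. Hence $w_\pm=\sum_{k\ge0}(\pm T)^kw_0$ satisfy
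$$\tfrac12w_0\le w_\pm\le\tfrac32w_0,\qquad w_\pm=K*(\chi\pm Vw_\pm).$$
Outside a large ball $B_R$, we have $\chi=0$ and $\omega(u)\le V$, and the hypothesis on $f$ applies.

For the upper bound, choose $C$ so that $v=u-Cw_+\le0$ on $\overline B_R$. At a positive maximum of $v$, (7) gives $v\le Vv\le\varepsilon v$, which is impossible. For the lower bound, choose $c>0$ so that $v=cw_--u\le0$ on $\overline B_R$. At a positive maximum, (7) gives $v\le-Vv$, which is also impossible.

**Part (b).** We may use Theorem 1(a), since its proof needs only (11) from this section.

By (a), $u\asymp\Gamma$. Given $\varepsilon$, take $R$ as above and write $f(u)=\phi_1+\phi_2$ with $\phi_1=f(u)1_{B_R}$. Then $|\phi_2|\le CV\Gamma$, so
$$K*|\phi_2|\le C\|\eta_\varepsilon\|_{L^1}\Gamma, \tag{12}$$
with $C$ independent of $\varepsilon$. Divide by $K$ and let $y\to\infty$ in a fixed direction $\vartheta\in S^{M-1}$. Fatou's lemma and (10) give $\int e^{\vartheta\cdot y}|\phi_2|\,dz\le C\|\eta_\varepsilon\|_{L^1}$.

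Now apply (10) to $K*\phi_1$ and let $\varepsilon\to0$. We obtain, uniformly in $x$,
$$\frac{u(z)}{K(z)}-\int e^{y'\cdot y/|y|}f(u(z'))\,dz'\to0\qquad(|y|\to\infty).$$
The integral is independent of $y/|y|$ by Theorem 1(a), and it is positive because $u\ge c\Gamma$. Lemma 3(a) gives the first formula.

As $|x|\to\infty$, we have $|x|^{N+2\alpha}p_t(x-x')\to c_{N,\alpha}t$ uniformly for $|x'|\le R$, with the bound $Ct$. Hence, uniformly in $y$,
$$|x|^{N+2\alpha}K*\phi_1\to c_{N,\alpha}\int_0^\infty te^{-t}\,h_t*\Big(\int\phi_1\,dx\Big)dt=c_{N,\alpha}(1-\Delta)^{-2}\int\phi_1\,dx .$$
Let $\varepsilon\to0$, using (12), $|x|^{N+2\alpha}\Gamma\le C$ and $\sup_y\int|\phi_2|\,dx\le C\varepsilon$. Since $U=(1-\Delta)^{-1}\int f(u)\,dx$, the second formula follows.

**Part (c).** Suppose $u\asymp\Gamma$. For large $R$,
$$K*\big(u\,\omega(u)1_{B_R^c}\big)=\big|u-K*(f(u)1_{B_R})\big|\le C\Gamma.$$
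As above, Fatou's lemma gives $\int e^{\vartheta\cdot y}u\,\omega(u)\,dz\le C$ for all $\vartheta$. The mean of $e^{\vartheta\cdot y}$ over $\vartheta$ is comparable to $\langle y\rangle^{(1-M)/2}e^{|y|}$, so
$$\int\langle y\rangle^{1-M}p_{\langle y\rangle}(x)\,\omega(u)\,dz<\infty.$$
The set $|x|\le\langle y\rangle^{1/2\alpha}$ carries a fixed portion of the mass of $p_{\langle y\rangle}$, and $u\ge ce^{-2|y|}$ there. Thus $\int_1^\infty\omega(ce^{-2r})\,dr<\infty$, so $\omega$ is Dini. $\square$

## 4. Regularity

By (11), $u$ and $f(u)$ lie in $L^1\cap L^2$. By (8) and Plancherel's theorem,
$$Lu,\ \nabla_yu,\ D_y^2u\in L^2,\qquad\text{and}\quad\nabla_xu\in L^2\ \text{ if }\alpha\ge\tfrac12 .$$
Differentiate (8), using $\|\nabla h_t\|_1=Ct^{-1/2}$, $|f(u)|\le Cp_1(x)$ and $p_t*p_1\le C(1+t)p_1$. This shows that $\nabla_yu$ is continuous and $|\nabla_yu|\le Cp_1(x)$.

Consequently $U$ is positive and belongs to $C^1\cap C_0\cap H^2$. Its distributional Laplacian
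$$\Delta U=\int(u-f(u))\,dx \tag{13}$$
is continuous. By (H), it is positive for large $|y|$.

**Lemma 4.** If $\alpha<1/2$ and (2) holds, then $\nabla_xu\in L^\infty$.

*Proof.* Let $\sigma$ be the reflection in any hyperplane $\{x\cdot e=\lambda\}$, where $|e|=1$. Put $d=x\cdot e-\lambda$ and $\Sigma=\{d>0\}$. Then
$$w:=u-u\circ\sigma=K*\phi,\qquad\phi=f(u)-f(u\circ\sigma).$$
Let $b_\beta(d)=\operatorname{sgn}(d)\min(|d|,1)^\beta$. Suppose that $w\le Cb_\beta(d)$ in $\Sigma$ for some $\beta\in[0,1)$, with $C$ independent of the hyperplane. This is true for $\beta=0$.

Put $\gamma=\beta\theta$. By (2), $\phi\le C'b_\gamma(d)$ at points of $\Sigma$ where $w>0$. The function $v=w-C'K*b_\gamma(d)$ is odd under $\sigma$, and $v\le w$ in $\Sigma$. If it is positive somewhere in $\Sigma$, it attains a positive maximum over $\Sigma$ at some $z_0$. Then
$$H_t*v(z_0)=\int_\Sigma\big(H_t(z_0-z)-H_t(z_0-\sigma z)\big)v(z)\,dz\le v(z_0).$$
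By (6), $0<v(z_0)\le(\phi-C'b_\gamma)(z_0)\le0$, a contradiction. Hence
$$w\le C'\int_0^\infty e^{-t}(p_t^{(1)}*b_\gamma)(d)\,dt\quad\text{in }\Sigma.$$

For $d,s>0$, concavity and subadditivity on $(0,\infty)$ give $b_\gamma(d+s)+b_\gamma(d-s)\le2b_\gamma(d)$. So $p_t^{(1)}*b_\gamma\le b_\gamma$ on $(0,\infty)$. Also,
$$|(p_t^{(1)}*b_\gamma)'|\le2\int|\partial_sp_t^{(1)}(s)|\,|s|^\gamma ds=Ct^{(\gamma-1)/2\alpha}.$$
Therefore, for $\gamma\le\beta'\le1$,
$$(p_t^{(1)}*b_\gamma)(d)\le C\min\{1,\,d^\gamma,\,d\,t^{(\gamma-1)/2\alpha}\}\le C\min\{1,\,d^{\beta'}t^{-(\beta'-\gamma)/2\alpha}\}.$$
Take $\beta'=\min\{1,\beta+(\theta+2\alpha-1)/2\}$. Then $\beta'-\gamma<2\alpha$, so integration in $t$ gives $w\le Cb_{\beta'}(d)$. After finitely many steps we reach $\beta'=1$. Since the hyperplane is arbitrary, $u$ is uniformly Lipschitz in $x$. $\square$

## 5. Chords

Let $v\in C_0(\mathbb R^n)$ be positive and integrable, and let $e$ be a unit vector. Assume that $\partial_ev\in L^2$ or $\partial_ev\in L^\infty$, and set $X=L^2$ or $X=L^1$ respectively. Write points as $(s,\zeta)$, where $s$ is the coordinate along $e$ and $\zeta\in e^\perp$.

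A *chord* $I$ of $v$ consists of a level $c>0$, a line $\zeta$, and a component $(a,b)$ of $\{s:v(s,\zeta)>c\}$. Its midpoint is $m=(a+b)/2$ and its half-length is $l=(b-a)/2$. Let $\mu$ be the measure on chords given by $dc\,d\zeta$ times counting measure on components. The endpoints of the component containing $s$ are semicontinuous in $(c,s,\zeta)$, so the quantities below are measurable.

The layer-cake formula and the one-dimensional area formula give
$$\int\!\!\int_a^b\phi(s,\zeta)\,ds\,d\mu=\int\phi v,\qquad 
\int\big(|\phi(a,\zeta)|+|\phi(b,\zeta)|\big)d\mu\le2\int|\phi|\,|\partial_ev| . \tag{14}$$
Let $\psi=\arctan$. For continuous $\phi\in X$, define
$$\Lambda_v(\phi)=\int\psi(m)\,[\phi(a,\zeta)-\phi(b,\zeta)]\,d\mu .$$
Then $|\Lambda_v(\phi)|\le C\|\phi\|_X$. Moreover, $\Lambda_v(\phi)=0$ if $\phi$ takes equal values at the two ends of every chord. In particular this holds for any function of $v$, however irregular.

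Call a kernel $J$ *admissible* if it is continuous, nonnegative, integrable and even, and $J(s,\zeta)$ is a nonincreasing function of $|s|$ for each $\zeta$.

**Lemma 5.** If $J$ is admissible, then
$$\Lambda_v(J*v)=\frac12\iint\big(\psi(m)-\psi(m')\big)F_J(I,I')\,d\mu(I)\,d\mu(I'), \tag{15}$$
where
$$F_J(I,I')=\int_{|l-l'|}^{l+l'}\big[J(m-m'-\tau,\zeta-\zeta')-J(m-m'+\tau,\zeta-\zeta')\big]d\tau. \tag{16}$$
The integrand in (15) is nonnegative.

*Proof.* By (14), $\Lambda_v(J*v)=\iint\psi(m)F_J\,d\mu\,d\mu$, where
$$F_J=\int_{a'}^{b'}\big[J(a-s,\zeta-\zeta')-J(b-s,\zeta-\zeta')\big]ds.$$
The double integral converges absolutely, since $\iint|F_J|\,d\mu\,d\mu\le2\int(J*v)|\partial_ev|<\infty$. If $\Theta$ is the odd primitive of $J(\cdot,\zeta-\zeta')$, then
$$F_J=\Theta(a-a')+\Theta(b-b')-\Theta(a-b')-\Theta(b-a'), \tag{17}$$
which equals (16). By (16), $F_J$ is antisymmetric in $(I,I')$ and is nonnegative when $m\ge m'$. Symmetrizing gives (15). $\square$

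Every chord can be perturbed in the following sense. Given small $\varepsilon>0$, fix $c<c_1<c_2<\min_{[a+\varepsilon,b-\varepsilon]}v(\cdot,\zeta)$. By continuity, for every level in $(c_1,c_2)$ and every line sufficiently near $\zeta$, there is a chord with endpoints within $\varepsilon$ of $a$ and $b$.

Two intervals *cross* if, in some order, $a<a'<b<b'$. Equivalently, $|l-l'|<|m-m'|<l+l'$.

**Lemma 6.**

(i) For any $x,x'$, chords of $u(x,\cdot)$ and $u(x',\cdot)$ on a common line of $\mathbb R^M$ never cross.

(ii) Under the hypothesis of Theorem 1(b), for each $y$ and each direction $e\in S^{N-1}$, all chords of $u(\cdot,y)$ in direction $e$ have the same midpoint $m$.

*Proof.* By Section 4, Lemma 5 applies to $v=u$, with $e\in\mathbb R^M$ in case (i) and $e\in\mathbb R^N$ in case (ii). Since $\Lambda_u(u)=\Lambda_u(f(u))=0$, (6) gives $\Lambda_u(H_t*u)=o(t)$. By (5), $H_t-c_0t\,j\otimes h_t$ is admissible. Hence
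$$0\le\Lambda_u\big((j\otimes h_t)*u\big)\le(c_0t)^{-1}\Lambda_u(H_t*u)\to0. \tag{18}$$

(i) Suppose two such chords cross. For all sufficiently small perturbations of them, $|m-m'|$ lies inside $(|l-l'|,l+l')$, at a distance from its ends that is bounded below. So for small $t$, the integrand of (15) with $J=j\otimes h_t$ is at least $c\,h_t^{(M-1)}(\bar y-\bar y')$ on these pairs. Here $\bar y$ denotes the component of $y$ orthogonal to $e$. The variables $\bar y,\bar y'$ range over a common neighbourhood, while the levels and $x,x'$ range over fixed open sets. Thus the integral stays bounded away from $0$, contradicting (18).

(ii) Suppose two chords in the same slice have $m\ne m'$. Since $j$ is strictly decreasing, (16) shows that the integrand is at least $c\,h_t(y-y')$ on their small perturbations. This again contradicts (18). $\square$

## 6. Symmetry in $y$

Put $g(s)=f(s)-s$ and $G(s)=\int_0^sg$. The next lemma would follow from the Pohozaev identity for regular solutions. We prove it without differentiating $q$, using a decreasing family of supersolutions as in calibration arguments.

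**Lemma 7.** Let $q\in C_0(\mathbb R^N)\cap L^1$ be positive and satisfy $Lq=g(q)$ in distributions. Then
$$E(q):=\frac12\int qLq-\int G(q)>0.$$

*Proof.* Let $n\in\mathbb N$, $t=1/n$ and $L_tv=(v-p_t*v)/t$. The operator $L_t$ is bounded, self-adjoint and nonnegative on $L^2$. Define $E_t$ like $E$, with $L_t$ in place of $L$. By the Fourier transform, $q=(1+L)^{-1}f(q)$. So (6) gives $L_tq\to g(q)$ uniformly, and $E_t(q)\to E(q)$.

Fix a unit vector $e$ and set
$$q_k=q(\cdot+ke/n),\qquad v_k=\min(q_0,\dots,q_k),\qquad d_k=v_{k-1}-v_k.$$
As $k\to\infty$ we have $v_k\downarrow0$, so $\sum_{k\ge1}d_k=q$ and $E_t(v_k)\to0$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $k$ and $x$.

We have $0\le d_k\le|q_{k-1}-q_k|=o(1)$. Nonnegativity of $L_t$ and uniform continuity of $g$ on $[0,\max q]$ give
$$E_t(v_{k-1})-E_t(v_k)\ge\int\big(L_tv_k-g(v_k)-o(1)\big)d_k .$$
At a point where $d_k>0$ we have $v_k=q_k$. At such a point, by (5),
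$$L_tv_k=L_tq_k+t^{-1}p_t*(q_k-v_k)\ge g(v_k)-o(1)+c_0\,j*(q_k-q)_+ .$$
Summing over $k$ gives
$$E_t(q)\ge c_0\sum_k\int d_k\;j*(q_k-q)_+\;-\;o(1)\int q. \tag{19}$$

Let $\beta=\frac12\min_{|x|\le2}q$, and choose an integer $T>1$ such that $q\le\beta$ for $|x|\ge T-1$. On $|x|\le1$,
$$\sum_{n<k\le Tn}d_k=v_n-v_{Tn}\ge\beta.$$
For $s\ge1$, the function $q(\cdot+se)-q$ has integral zero and is not identically zero. So $j*(q(\cdot+se)-q)_+(x)$ is positive and continuous on the compact set $\{1\le s\le T,\ |x|\le1\}$. The sum in (19) is therefore bounded below by a positive constant independent of $n$. $\square$

We now prove that $u(x,\cdot)$ is radial and nonincreasing about a centre independent of $x$.

**Step 1. If $(a,b)$ is a chord of $U$ on any line, then for every $x$**
$$u(x,\cdot)\ge u(x,a)=u(x,b)\quad\text{on }[a,b]. \tag{20}$$

All functions in this step are restricted to that line. First let $(a',b')$ be a chord of some $u(x,\cdot)$. Suppose $u(x',s)<u(x',b')$ for some $x'$ and some $s\in[a',b')$. At an intermediate level, the chord of $u(x',\cdot)$ containing $b'$ would cross $(a',b')$. Lemma 6(i) excludes this. Integrating in $x'$, we get $U\ge U(b')$ on $[a',b']$.

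Now suppose $u(x,s)<u(x,a)$ for some $s\in(a,b]$. Then $u(x,\cdot)$ has a chord with $a'<a<b'<s$. By the previous paragraph, $U(a)\ge U(b')$. This is impossible, since $b'\in(a,b)$. Exchanging left and right completes the proof of (20).

**Step 2. Midpoints of chords of $U$ are locally constant.**

Fix a direction $e$. By (13) and (20), $\Lambda_U(\Delta U)=0$. Since $(h_t*U-U)/t\to\Delta U$ in $L^2$, we get $\Lambda_U(h_t*U)=o(t)$.

Call a chord *regular* if $\partial_eU\ne0$ at both ends. By the implicit function theorem, it belongs to a family of chords whose endpoints $a,b$ are $C^1$ functions of $\nu=(c,\zeta)$ in a ball $P\subset\mathbb R^M$. Restrict (15) to this family and substitute $\nu'=\nu-\sqrt t\,w$, where $w=(w_0,w')\in\mathbb R\times\mathbb R^{M-1}$.

Let $\Theta_1$ be the odd primitive of $h_1^{(1)}$. After rescaling, the last two terms of (17) cancel in the limit, so
$$t^{(M-1)/2}F_{h_t}\to h_1^{(M-1)}(w')\big[\Theta_1(\nabla a\cdot w)+\Theta_1(\nabla b\cdot w)\big].$$
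Also $t^{-1/2}(\psi(m)-\psi(m'))\to\psi'(m)\nabla m\cdot w$, and $d\nu'=t^{M/2}dw$. Fatou's lemma gives
$$0\ge\int_P\int_{\mathbb R^M}\psi'(m)\,(\nabla m\cdot w)\big[\Theta_1(\nabla a\cdot w)+\Theta_1(\nabla b\cdot w)\big]h_1^{(M-1)}(w')\,dw\,d\nu .$$
Since $\Theta_1$ is odd and strictly increasing, the bracket has the sign of $\nabla(a+b)\cdot w=2\nabla m\cdot w$. Hence $m$ is constant on $P$.

It follows that $U(2m-s,\zeta)=U(s,\zeta)$ near the left endpoint. Therefore
$$\nabla U(b,\zeta)=\nabla U(a,\zeta)-2\,\partial_eU(a,\zeta)\,e. \tag{21}$$

Finally, every chord with $\partial_eU(a,\zeta)>0$ is regular. Indeed, by Sard's theorem on the line, it is a limit of regular chords at slightly higher levels, and (21) passes to the limit.

**Step 3. Noncritical points lie on level spheres.**

Let $\nabla U(y)\ne0$ and $\mathbf n=\nabla U(y)/|\nabla U(y)|$. For each unit vector $e$ with $e\cdot\mathbf n>0$, the point $y$ is the left end of a regular chord. Its length $\rho(e)$ is $C^1$ in $e$, by the implicit function theorem.

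Differentiate $U(y+\rho(e)e)=U(y)$ along a vector $\tau\perp e$ and use (21). This gives
$$-(\mathbf n\cdot e)\,\partial_\tau\rho+\rho\,\mathbf n\cdot\tau=0.$$
Hence $\rho(e)=2R\,\mathbf n\cdot e$ for some $R>0$; when $M=1$ this is trivial. These chords fill the open ball $D_y$ of radius $R$ and centre $Z(y)=y+R\mathbf n$. Thus
$$U>U(y)\ \text{ in }D_y,\qquad U=U(y)\ \text{ on }\partial D_y.$$
The chord in direction $e$ has midpoint $m=Z(y)\cdot e$. Applying Step 2 in $M$ independent directions shows that $Z$ is locally constant on $\{\nabla U\neq0\}$.

**Step 4. Symmetry outside a ball.**

Choose a closed ball $B$ outside which $\Delta U>0$, and a noncritical point $y_0$ with $U(y_0)<\min_BU$. The ball $D_{y_0}$ contains a local maximum of $U$, so it meets $B$. Its boundary does not meet $B$, so $B\subset D_{y_0}$. Translate so that $Z(y_0)=0$, and write $y_0=r_0\vartheta$ with $|\vartheta|=1$.

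The spherical mean $\bar U$ satisfies $(r^{M-1}\bar U')'>0$ for $r\ge r_0$. Since $\bar U$ is positive and tends to $0$, this forces $\bar U'<0$ on $[r_0,\infty)$.

Let $(r_1,r_2)\subset(0,\infty)$ be the maximal interval containing $r_0$ on which $\nabla U(r\vartheta)\ne0$. On it $Z(r\vartheta)=0$, so $D_{r\vartheta}=\{|y|<r\}$ and $\nabla U(r\vartheta)=\bar U'(r)\vartheta$. It follows that $r_2=\infty$.

For $r>r_1$, every segment with ends on the sphere $|y|=r$ is a chord of $U$. By (20), each $u(x,\cdot)$ is constant on that sphere and is at least as large inside it. So for $r=|y|\ge r_1$ we may write $u=u(x,r)$, with $u_r\le0$.

**Step 5. $r_1=0$.**

Suppose $r_1>0$ and put $q=u(\cdot,r_1)$. By maximality, $\bar U'(r_1)=0$. Since $u_r\le0$ is continuous, $u_r(\cdot,r_1)\equiv0$. Moreover $u\ge q$ for $|y|\le r_1$, and $u\le q$ for $|y|\ge r_1$.

For $0\le\varphi\in C_c^\infty(\mathbb R^N)$, let $\Phi(y)=\int(u(x,y)-q(x))\varphi(x)\,dx$. Its Laplacian $\int(uL\varphi-g(u)\varphi)\,dx$ is continuous. So the spherical mean $\bar\Phi$ is $C^2$ near $r_1$, with
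$$\bar\Phi(r_1)=\bar\Phi'(r_1)=0,\qquad\bar\Phi''(r_1)=\int\big(qL\varphi-g(q)\varphi\big)dx.$$
Since $\bar\Phi\ge0$ to the left of $r_1$ and $\bar\Phi\le0$ to the right, $\bar\Phi''(r_1)=0$. Thus $Lq=g(q)$, and Lemma 7 gives $E(q)>0$.

On the other hand, in $\mathbb R^N\times(r_1,\infty)$,
$$u_{rr}+\frac{M-1}ru_r=Lu-g(u).$$
By Section 4, $u_r$ and every term of this equation belong to $L^2(dx\,dr)$. Multiply by $u_r$ and integrate, using Plancherel's theorem in $x$ for the term $Lu$. Since $u_r(\cdot,r_1)=0$, we get
$$0\le\int_{r_1}^\infty\!\!\int\frac{M-1}r\,u_r^2\,dx\,dr=-\frac12\int qLq+\int G(q)=-E(q).$$
This is a contradiction, so $r_1=0$.

Hence every $u(x,\cdot)$ is radial and nonincreasing, and $U$ is strictly decreasing in $|y|$.

## 7. Symmetry in $x$ and strict monotonicity

**Symmetry in $x$.** Assume the hypothesis of Theorem 1(b). By Lemma 6(ii), for each $r=|y|$ and each direction $e$, the function $u(\cdot,r)$ is symmetric about a hyperplane normal to $e$ and nonincreasing away from it.

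The coordinate directions give a point $x_0(r)$ about which $u(\cdot,r)$ is even. Every symmetry hyperplane contains $x_0(r)$. Otherwise there would be two parallel ones, and $u(\cdot,r)$ would be periodic. Hence $u(\cdot,r)$ is radial and nonincreasing about $x_0(r)$.

To see that $x_0$ is constant, fix $\xi$ and let $\phi(r)=\int e^{-ix\cdot\xi}u(x,r)\,dx$. Both $\phi$ and
$$\phi''+\frac{M-1}r\phi'=(1+|\xi|^{2\alpha})\phi-\int e^{-ix\cdot\xi}f(u(x,r))\,dx$$
are real multiples of $e^{-i\xi\cdot x_0(r)}$. So $r^{M-1}\operatorname{Im}(\bar\phi\phi')$ is constant, where the bar now denotes complex conjugation. The constant is $0$, because $\phi'(0)=0$.

Given $R$, if $\xi$ is small then $\phi$ is close to $U$ and does not vanish on $[0,R]$. Its argument is then constant there. Thus $\xi\cdot(x_0(R)-x_0(0))\in\pi\mathbb Z$ for all small $\xi$, which gives $x_0(R)=x_0(0)$. Translate so that this point is $0$.

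**Strict monotonicity.** Let $e$ be a unit vector in $\mathbb R^M$ for part (a), or in $\mathbb R^N$ for part (b). Let $\sigma$ be the reflection in $\{z\cdot e=\lambda\}$, with $\lambda>0$. We have shown that $w=u-u\circ\sigma\ge0$ in $\Sigma=\{z\cdot e<\lambda\}$. It suffices to prove $w>0$ there.

Suppose $w(z_*)=0$ at some $z_*=(x_*,y_*)\in\Sigma$. Then $f(u(z_*))=f(u(\sigma z_*))$, so (6) gives $H_t*w(z_*)=o(t)$. Since $w$ is odd under $\sigma$, we have $J*w\ge0$ in $\Sigma$ for every admissible $J$. Take $J=H_t-c_0t\,j\otimes h_t$, divide by $t$ and let $t\to0$. This gives
$$\int j(x_*-x)\,w(x,y_*)\,dx\le0 .$$

If $e\in\mathbb R^M$, then $w(\cdot,y_*)\ge0$, so $w(\cdot,y_*)\equiv0$. This contradicts the strict monotonicity of $U$.

If $e\in\mathbb R^N$, the integral equals
$$\int_{x\cdot e<\lambda}\big(j(x_*-x)-j(x_*-\sigma x)\big)w(x,y_*)\,dx,$$
and the kernel here is positive. Again $w(\cdot,y_*)\equiv0$. Then $u(\cdot,y_*)$ has two parallel symmetry hyperplanes, which is impossible. This completes the proof of Theorem 1. $\square$

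## References

[BG] R. M. Blumenthal, R. K. Getoor, *Some theorems on stable processes*, Trans. Amer. Math. Soc. 95 (1960), 263–273.

[Br] F. Brock, *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157–204.

[CHVY] J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, *Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics*, arXiv:1603.07767.

[DV] M. G. Delgadino, M. Vaughan, *Continuous symmetrizations and uniqueness of solutions to nonlocal equations*, arXiv:2310.13221.

[EPB] A. Esfahani, A. Pastor, J. L. Bona, *Stability and decay properties of solitary-wave solutions to the generalized BO–ZK equation*, arXiv:0909.2020.

[FW] P. Felmer, Y. Wang, *Qualitative properties of positive solutions for mixed integro-differential equations*, arXiv:1710.03413.

[GHS] T. Gou, H. Hajaiej, A. G. Stefanov, *On the solitary waves for anisotropic nonlinear Schrödinger models on the plane*, arXiv:2303.03312.
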